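\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[Sharp stability of Kirszbraun extensions]
{Sharp stability of Kirszbraun extensions preserving uniform distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v$ map a subset $X$ of a real Hilbert space into a real Hilbert space
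$Y$. Ciosmak proved that all $1$-Lipschitz maps on subsets of $X$ extend
without increasing their uniform distance from $v$ if and only if $v$
satisfies a barycentric inequality. We prove a sharp quantitative form of
this theorem for arbitrary $v$. Let $\Delta$ be the additive defect in the
barycentric inequality, and let $\Lambda$ be the least increase of the uniform
distance that always suffices. Then
\[
 \Delta\leq\Lambda\leq
 \Delta\Bigl(1+\frac12\log_2\Bigl(1+\frac{2\diam X}{\Delta}\Bigr)\Bigr).
\]
The logarithm can be removed if and only if $\dim Y\leq2$. For
infinite-dimensional targets the coefficient $1/2$ is optimal, and the
supremum of $\Lambda$ subject to $\Delta\leq1$ and $\diam X\leq R$ equals
$\frac12\log_2(R/\log R)+O(1)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

By the theorem of Kirszbraun and Valentine \cite{Kirszbraun,Valentine}, a
partially defined $1$-Lipschitz map between real Hilbert spaces is the
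restriction of a globally defined one; see \cite{Gutev} for a recent account.
The extension can be made to depend continuously on the map in the uniform
norm \cite{KopeckaB,KopeckaC,KopeckaReich}. Quantitatively, if $v$ is a
$1$-Lipschitz map between subsets of Euclidean spaces whose image has diameter
$d$, then a $1$-Lipschitz map within distance $\rho$ of $v$ on a subset has a
$1$-Lipschitz extension within distance $\sqrt{\rho^2+2\rho d}$ of $v$
\cite[\S2]{Ciosmak2021}. Ciosmak \cite{Ciosmak2024,Ciosmak2026} characterised
the maps $v$ for which the distance need not increase at all. We estimate the
necessary increase for every $v$.

Throughout, $Z$ and $Y\neq\{0\}$ are real Hilbert spaces, $X\subset Z$ is
nonempty, and $v\colon X\to Y$ is any map. For $\eps\geq0$ consider the
following property:
\begin{enumerate}[label={},leftmargin=3em]
\item[$(\mathrm E_\eps)$] if $A\subset X$, $\rho\geq0$, and $u\colon A\to Y$
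is $1$-Lipschitz with $\norm{u-v}\leq\rho$ on $A$, then $u$ has a
$1$-Lipschitz extension $\widetilde u\colon X\to Y$ with
$\norm{\widetilde u-v}\leq\rho+\eps$ on $X$.
\end{enumerate}
The \emph{loss} $\Lambda(v)\in[0,\infty]$ is the infimum of those $\eps$ for
which $(\mathrm E_\eps)$ holds. The \emph{barycentric defect} is
\begin{equation}\label{eq:defect}
 \Delta(v)=\sup\biggl\{
 \Bigl\lVert v(x_0)-\sum_{i=1}^k t_iv(x_i)\Bigr\rVert
 -\Bigl\lVert x_0-\sum_{i=1}^k t_ix_i\Bigr\rVert\biggr\}\in[0,\infty],
\end{equation}
where $k\leq\dim Y$ is a positive integer, $x_0,\ldots,x_k\in X$, and
$t_1,\ldots,t_k\geq0$ have sum one. In this notation,
\cite[Theorem~1.1]{Ciosmak2026} states that $(\mathrm E_0)$ holds if and only
if $\Delta(v)=0$. Sufficiency, and necessity for $\dim Y\leq3$ or convex $X$,
appear in \cite[Theorem~1.2]{Ciosmak2024}. Our first theorem contains this
equivalence.

\begin{theorem}\label{thm:main}
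Write $\Delta=\Delta(v)$ and $D=\diam X$. Then $\Lambda(v)\geq\Delta$.
Conversely, if $\Delta<\infty$, then $(\mathrm E_\eps)$ holds
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.3em]
\item with $\eps=\Delta$, if $\Delta=0$ or $\dim Y=1$;
\item with $\eps=61\Delta$, if $\dim Y=2$;
\item with $\eps=\Delta\bigl(1+\frac12\log_2(1+2D/\Delta)\bigr)$, for every
$Y$, if $\Delta>0$ and $D<\infty$.
\end{enumerate}
\end{theorem}

These bounds have the right order in every dimension. For $1\leq m\leq\infty$,
let $\Lambda_m(R)$ be the supremum of $\Lambda(v)$ over all $Z,X,Y,v$ with
$\dim Y=m$, $\Delta(v)\leq1$, and $\diam X\leq R$.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c>0$ such that, for all $R\geq2$, one has
$\Lambda_1(R)=1$, $1\leq\Lambda_2(R)\leq61$, and
\[
 c\log R\leq\Lambda_m(R)\leq\tfrac12\log_2R+2
 \qquad\text{for }3\leq m\leq\infty.
\]
Moreover,
\[
 \Lambda_\infty(R)=\frac12\log_2\frac{R}{\log R}+O(1)
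 \qquad\text{as }R\to\infty.
\]
\end{theorem}

We do not determine the best constant for $m=2$, which exceeds one by
Example~\ref{ex:three}, or the leading coefficient for a fixed finite
$m\geq3$.

The inequality $\Lambda\geq\Delta$ comes from carrying an error term through
the argument of \cite{Ciosmak2026}. The upper bounds need a different method
from the point-by-point extension of \cite{Ciosmak2024}, which would lose
$\Delta$ at every new point. In Section~\ref{sec:halving} we allow an additive
error in the squared Lipschitz inequalities and halve it at all points at
once, at a cost of $\Delta/2$. In Section~\ref{sec:plane} we show that, for a
planar target, an obstruction to extension is carried by a single chain of
points, which can be estimated by a concave envelope argument.
Section~\ref{sec:sharp} gives the extremal examples. A related logarithm, in
the dimension, occurs in the approximation of almost isometries of Euclidean
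balls \cite{Kalton,Matouskova}.

Given points $x_1,\ldots,x_k$ and convex weights $t_1,\ldots,t_k$, we write
$\bar x=\sum_it_ix_i$, $\bar v=\sum_it_iv(x_i)$, and similarly for other maps.
The combination is \emph{admissible} if $k\leq\dim Y$. We repeatedly use the
identity
\begin{equation}\label{eq:variance}
 \sum_it_i\,q(\xi-\xi_i)
 =q\Bigl(\xi-\sum_it_i\xi_i\Bigr)+\frac12\sum_{i,l}t_it_l\,q(\xi_i-\xi_l),
\end{equation}
which holds for every quadratic form $q$.

\section{The defect as a lower bound}

The proof below is the isometric embedding argument of
\cite[\S\S2--4]{Ciosmak2026}, included for completeness.

\begin{proposition}\label{prop:lower}
If $(\mathrm E_\eps)$ holds, then $\Delta(v)\leq\eps$.
\end{proposition}

\begin{proof}
Suppose that $\Delta(v)>\eps$. There are a unit vector $e\in Y$ and points
$x_0,\ldots,x_k\in X$, $k\leq\dim Y$, such that, with $f=\ip{e}{v}$,
\begin{equation}\label{eq:violation}
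 \min_t\bigl(\bar f+\norm{x_0-\bar x}\bigr)<f(x_0)-\eps,
\end{equation}
the minimum being over convex weights. Fix a minimiser $t$ and discard the
points with $t_i=0$. If $\sum_i\alpha_i=0$, comparison of $t$ with
$t\pm s\alpha$ for small $s>0$ gives
$|\sum_i\alpha_if(x_i)|\leq\norm{\sum_i\alpha_ix_i}$. Hence
$L=\operatorname{span}\{x_i-x_1\mid1\leq i\leq k\}$ contains a vector $g$ with
$\norm g\leq1$ and $f(x_i)-f(x_1)=\ip{g}{x_i-x_1}$ for $1\leq i\leq k$.

Since $\dim L\leq k-1$, there is a linear isometric embedding
$W\colon L\to e^\perp$. The map
$Qh=\ip{g}{h}e+W(\mathrm{Id}-gg^*)^{1/2}h$ is then isometric on $L$. For
$r>0$ put
\[
 u(x_i)=v(x_1)+Q(x_i-x_1)-re\qquad\text{for }1\leq i\leq k.
\]
The vectors $u(x_i)-v(x_i)+re$ are orthogonal to $e$ and independent of $r$,
so $\max_i\norm{u(x_i)-v(x_i)}=r+o(1)$ as $r\to\infty$. Let $y$ be the value
at $x_0$ of an extension given by $(\mathrm E_\eps)$. As $u$ is isometric,
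\eqref{eq:variance} gives $\norm{y-\bar u}\leq\norm{x_0-\bar x}$. Therefore
\[
 r+o(1)+\eps\geq\ip{e}{v(x_0)-y}\geq f(x_0)-\bar f+r-\norm{x_0-\bar x}.
\]
For large $r$ this contradicts \eqref{eq:violation}.
\end{proof}

\section{Halving the error}\label{sec:halving}

We prove all upper bounds in a stronger form. Let $K\subset Y$ be nonempty,
closed and convex, and let $u\colon A\to Y$ be $1$-Lipschitz with $v-u\in K$
on $A$. An \emph{$\eps$-extension} is a $1$-Lipschitz extension
$\widetilde u\colon X\to Y$ of $u$ such that
\[
 \dist(v(x)-\widetilde u(x),K)\leq\eps\qquad\text{for }x\in X.
\]
Property $(\mathrm E_\eps)$ corresponds to balls centred at the origin.

We may assume that $A$ contains a point $a$, by prescribing one value if
necessary. The product over $x\in X$ of the closed balls with centre $u(a)$
and radius $\norm{x-a}$ is compact in the product of the weak topologies.
Each condition defining an $\eps$-extension is closed and involves at most
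two points. It therefore suffices to treat finite subsets of $X$ containing
$a$. In this section and the next we accordingly assume that $X$ is finite,
that $A\neq\emptyset$, and that $K$ is the convex hull of $(v-u)(A)$, hence
compact. The numbers $\Delta$ and $D$ are used only as upper bounds for the
defect and the diameter. Let $\chi$ be the indicator function of
$X\setminus A$, and let $B_Y,B_Z$ be the closed unit balls.

The next lemma is a version with error terms of the one-point extension in
\cite[\S3]{Ciosmak2024}. We prove it by a minimisation in the manner of
Schoenberg \cite{Schoenberg}.

\begin{lemma}\label{lem:one-point}
Let $r,\gamma\geq0$ satisfy
\[
 (\norm{v(x_0)-\bar v}-r)_+^2\leq\norm{x_0-\bar x}^2+\gamma
\]
for all $x_0\in X$ and all admissible combinations. Let $C\subset Y$ be
closed, bounded and convex, and let $\emptyset\ne S\subset X$. Suppose that
$U\colon S\to Y$ and $\eta\colon S\to[0,\infty)$ satisfy $v-U\in C$ on $S$ and
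\begin{equation}\label{eq:relaxed}
 \norm{U(x)-U(x')}^2\leq\norm{x-x'}^2+\eta(x)+\eta(x')
 \qquad\text{for }x,x'\in S.
\end{equation}
Then for every $x_0\in X$ there is $y\in Y$ with $v(x_0)-y\in C+rB_Y$ and
\[
 \norm{y-U(x)}^2\leq\norm{x_0-x}^2+\eta(x)+\gamma\qquad\text{for }x\in S.
\]
\end{lemma}

\begin{proof}
Let $y$ minimise
\[
 \max_{x\in S}\bigl(\norm{y-U(x)}^2-\norm{x_0-x}^2-\eta(x)\bigr)
\]
over the weakly compact convex set $C'=v(x_0)-C+rB_Y$, and let $M$ be the
minimum. Call $x$ active if it attains the maximum at $y$, and let $P$ be the
convex hull of the values of $U$ at the active points. For every convex
combination of active points, \eqref{eq:variance} and \eqref{eq:relaxed} give
\begin{equation}\label{eq:M}
 M\leq\norm{y-\bar U}^2-\norm{x_0-\bar x}^2.
\end{equation}
If $y\in P$, it follows that $M\leq0$. Suppose that $y\notin P$.

The subdifferential of the maximum at $y$ is $2(y-P)$. By optimality, $y$ is
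therefore the nearest point of $C'$ to some $z\in P$. This remains true if we
move $z$ along the segment towards $y$, so we may take $z$ on the boundary of
$P$ in $Y$. Then $z=\bar U$ for an admissible combination of active points:
when $\dim Y<\infty$, apply Carath\'eodory's theorem in a supporting
hyperplane. Since $\bar v-\bar U\in C$, we have
\[
 \norm{y-\bar U}=\dist(\bar U,C')\leq(\norm{v(x_0)-\bar v}-r)_+.
\]
Now \eqref{eq:M} gives $M\leq\gamma$.
\end{proof}

\begin{proposition}[Halving principle]\label{prop:halving}
Suppose that $\Gamma\geq0$ and
$\norm{v(x_0)-\bar v}^2\leq\norm{x_0-\bar x}^2+\Gamma$ for all $x_0\in X$ and
all admissible combinations. For every integer $N\geq0$ there is an
$\eps$-extension with
\[
 \eps=\frac{N\Delta}2+2^{-N/2}\sqrt\Gamma.
\]
\end{proposition}

\begin{proof}
We construct extensions $U_N\colon X\to Y$ of $u$ that satisfy
\eqref{eq:relaxed} on $X$ with $\eta=\eta_N:=2^{-N}\Gamma\chi$, and for which
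\[
 v-U_N\in C_N:=K+\frac{N\Delta}{2}B_Y.
\]
To obtain $U_0$, add the points of $X\setminus A$ one at a time, using
Lemma~\ref{lem:one-point} with $(r,\gamma)=(0,\Gamma)$.

Given $U_N$, apply the lemma with $S=X$ and $(r,\gamma)=(\Delta,0)$ separately
at every $x_0\notin A$, and call the resulting point $U'(x_0)$. Put $U'=u$ on
$A$. Then $v-U'\in C_N+\Delta B_Y$ and
\[
 \norm{U'(x)-U_N(x')}^2\leq\norm{x-x'}^2+\eta_N(x')
 \qquad\text{for all }x,x'\in X.
\]
Set $U_{N+1}=(U_N+U')/2$. Then $v-U_{N+1}\in C_{N+1}$. Pairing each new value
with an old one, we get
\begin{align*}
 \norm{U_{N+1}(x)-U_{N+1}(x')}^2
 &\leq\tfrac12\norm{U'(x)-U_N(x')}^2+\tfrac12\norm{U_N(x)-U'(x')}^2\\
 &\leq\norm{x-x'}^2+\tfrac12\eta_N(x)+\tfrac12\eta_N(x').
\end{align*}
This completes the induction.

We remove the remaining error by adding coordinates to the domain, a device
due to Kopeck\'a; see \cite[\S2]{Ciosmak2021}. Let $(e_x)$ be the standard
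basis of $\ell_2(X)$. By \eqref{eq:relaxed}, the map
$(x,\sqrt{\eta_N(x)}\,e_x)\mapsto U_N(x)$ is $1$-Lipschitz. Let $W$ be a
Kirszbraun extension of it to $Z\oplus\ell_2(X)$. Then
$\widetilde u(x)=W(x,0)$ is a $1$-Lipschitz extension of $u$, and
$\norm{\widetilde u-U_N}\leq2^{-N/2}\sqrt\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except \textup{(ii)}]
The lower bound is Proposition~\ref{prop:lower}. If $\Delta=0$, take
$\Gamma=0$ in Proposition~\ref{prop:halving}. If $Y=\R$ and
$K=[\alpha,\beta]$, put
\[
 v^-(x)=\min_{y\in X}\bigl(v(y)+\norm{x-y}\bigr),\qquad
 v^+(x)=\max_{y\in X}\bigl(v(y)-\norm{x-y}\bigr).
\]
These functions are $1$-Lipschitz, and
$v-\Delta\leq v^-\leq v\leq v^+\leq v+\Delta$. Truncating any $1$-Lipschitz
extension of $u$ between $v^--\beta$ and $v^+-\alpha$ gives a
$\Delta$-extension. This proves (i).

For (iii), take $\Gamma=\Delta^2+2D\Delta$ and write
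$\log_2(\Gamma/\Delta^2)=N+\theta$ with $N$ an integer and $0\leq\theta<1$.
Since $2^{\theta/2}\leq1+\theta/2$, the bound in
Proposition~\ref{prop:halving} is at most $\Delta(1+(N+\theta)/2)$.
\end{proof}

\begin{remark}
The diameter can be traded for a larger Lipschitz constant $L>1$. After
dilating $X$ by $L$, one may take $\Gamma=\Delta^2L^2/(L^2-1)$. Hence, for
arbitrary $X$, there is an $L$-Lipschitz extension whose uniform distance from
$v$ increases by at most
$\Delta\bigl(1+\frac12\log_2\frac{L^2}{L^2-1}\bigr)$.
\end{remark}

When all convex combinations are admissible, the displacement can be made in
the domain instead of the target. It is then orthogonal to the added
coordinates, which improves the second-order term.

\begin{proposition}\label{prop:infinite}
If $\dim Y=\infty$, then for every integer $N\geq0$ there is an
$\eps$-extension with
\[
 \eps^2=(N\Delta/2)^2+\gamma_N,\qquad \gamma_N=\Delta^2+2^{1-N}D\Delta.
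\]
\end{proposition}

\begin{proof}
On $Y\oplus Z\oplus Z$ consider the quadratic form
$q(y,x,p)=\norm y^2-\norm x^2-2\ip px$. It is convex in $(y,p)$ for fixed $x$.
We construct maps $\xi_N(x)=(U_N(x),x,p_N(x))$ with $U_N=u$ and $p_N=0$ on
$A$, with $v-U_N\in K$ and $\norm{p_N}\leq N\Delta/2$ on $X$, and with
\begin{equation}\label{eq:q}
 q(\xi_N(x)-\xi_N(x'))\leq\gamma_N(\chi(x)+\chi(x'))
 \qquad\text{for }x,x'\in X.
\end{equation}
Start with $p_0=0$ and the map $U_0$ from the proof of
Proposition~\ref{prop:halving}, for $\Gamma=\gamma_0$.

Given $\xi_N$ and $x_0\notin A$, let
\[
 \Omega=(v(x_0)-K)\times\{x_0\}\times(N\Delta/2+\Delta)B_Z.
\]
For convex weights $(t_x)_{x\in X}$, put $a=\norm{x_0-\bar x}$ and choose
$h\in B_Z$ with $\ip{h}{x_0-\bar x}=a$. The point
$\xi=(\bar U_N+v(x_0)-\bar v,\,x_0,\,\bar p_N+\Delta h)$ lies in $\Omega$, and
\[
 q(\xi-\bar\xi_N)\leq(a+\Delta)^2-a^2-2\Delta a=\Delta^2.
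\]
By \eqref{eq:variance} and \eqref{eq:q},
\[
 \sum_xt_x\bigl(q(\xi-\xi_N(x))-\gamma_N\chi(x)\bigr)\leq\Delta^2.
\]
The left-hand side is linear in $t$, and is convex and weakly lower
semicontinuous in $\xi$ on the weakly compact convex set $\Omega$. By the
minimax theorem \cite{Sion}, one point $\xi'(x_0)\in\Omega$ satisfies this
inequality for all $t$. With $\xi'=\xi_N$ on $A$, we obtain
\[
 q(\xi'(x)-\xi_N(x'))\leq\Delta^2\chi(x)+\gamma_N\chi(x')
 \qquad\text{for }x,x'\in X.
\]
Put $\xi_{N+1}=(\xi_N+\xi')/2$. The vectors $\xi'(x)-\xi_N(x')$ and
$\xi_N(x)-\xi'(x')$ have the same middle coordinate, so convexity gives
\eqref{eq:q} for $\xi_{N+1}$ with $(\gamma_N+\Delta^2)/2=\gamma_{N+1}$. The
other requirements follow from the choice of $\Omega$.

By \eqref{eq:q}, the map
$(x+p_N(x),\sqrt{\gamma_N}\,\chi(x)e_x)\mapsto U_N(x)$ is $1$-Lipschitz.
Extend it to $Z\oplus\ell_2(X)$ and evaluate at the points $(x,0)$, as before.
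\end{proof}

\section{Planar targets}\label{sec:plane}

In this section $\dim Y=2$. We first prove three inequalities for chains, and
then extract a chain from the Lagrange multipliers of an optimal extension.

\subsection{Inequalities for chains}

Fix any map $U\colon X\to Y$ and define
\[
 j(x,y)=\ip{U(y)-U(x)}{v(y)-v(x)}-\tfrac12\norm{U(y)-U(x)}^2
 -\tfrac12\norm{y-x}^2.
\]
Since $\norm{v(y)-v(x)}\leq\norm{y-x}+\Delta$, we have
\begin{equation}\label{eq:edge}
 j(x,y)\leq\Delta\norm{U(y)-U(x)}.
\end{equation}
A \emph{chain} consists of points $x_0,\ldots,x_n\in X$, not necessarily
distinct, and weights $\omega_1,\ldots,\omega_n\geq0$. Its \emph{forces} and
its \emph{value} are
\[
 F_i=\omega_i(U(x_i)-U(x_{i-1})),\qquad
 J(\omega)=\sum_{i=1}^n\omega_i\,j(x_{i-1},x_i).
\]
For a finite sequence of vectors or numbers we write
$\var F=\sum_{i=1}^{n-1}\norm{F_{i+1}-F_i}$. If all weights are positive, the
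\emph{chord} is the chain $x_0,x_n$ with weight
$\widehat\omega=(\sum_i1/\omega_i)^{-1}$. Its force
$\sum_i(\widehat\omega/\omega_i)F_i$ lies in the convex hull of the $F_i$.

\begin{lemma}[Collinear forces]\label{lem:collinear}
If the weights are positive and the forces lie on one affine line, then
\[
 J(\omega)\leq\widehat\omega\,j(x_0,x_n)+\Delta\var F.
\]
\end{lemma}

\begin{proof}
Let $e$ be a unit vector parallel to the line, and put
$s_i=\sum_{l\leq i}1/\omega_l$. Interpolate each of the sequences $U(x_i)$,
$\ip{v(x_i)}{e}$ and $x_i$ piecewise affinely at the nodes $s_i$, and subtract
the affine function with the same values at $0$ and $s_n$. The results have
the form $fe$, $\varphi$ and $g$, where $f,\varphi$ are real-valued and $g$ is
$Z$-valued. Derivatives of functions vanishing at both ends have mean zero, so
\begin{equation}\label{eq:integral}
 J(\omega)-\widehat\omega\,j(x_0,x_n)
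 =\int_0^{s_n}\Bigl(f'\varphi'-\tfrac12(f')^2-\tfrac12\norm{g'}^2\Bigr)\,ds.
\end{equation}
The case $k=2$ of \eqref{eq:defect} gives
$|\varphi(s_i)|\leq\norm{g(s_i)}+\Delta$.

We argue by induction on $n$. If $f=0$, in particular if $n=1$, the claim
follows from \eqref{eq:integral}. Otherwise we choose the sign of $e$ so that
$\max f>0$. Let $f_1$ be the least concave majorant of $f$, and let $I$ be the
set of indices $0<i<n$ with $f(s_i)=f_1(s_i)$. This set is nonempty, so it
cuts the chain into shorter chains. Replace each of them by its chord. By
induction, the value $J_1$ of the new chain satisfies
\[
 J(\omega)\leq J_1+\Delta\sum_{0<i<n,\ i\notin I}\norm{F_{i+1}-F_i}.
\]
The new chain has the same chord as the old one. Its associated functions are
the interpolants $f_1,\varphi_1,g_1$ of $f,\varphi,g$ at the retained nodes.
Let $m_i$ be the drop of $f_1'$ at $s_i$, for $i\in I$. Since $f$ touches
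$f_1$ from below there, $0\leq m_i\leq\norm{F_{i+1}-F_i}$. The function
$h=\norm{g_1}$ satisfies $|h'|\leq\norm{g_1'}$ almost everywhere. Hence
\eqref{eq:integral} and integration by parts give
\[
 J_1-\widehat\omega\,j(x_0,x_n)
 \leq\int_0^{s_n}f_1'(\varphi_1-h)'\,ds
 =\sum_{i\in I}m_i\bigl(\varphi(s_i)-\norm{g(s_i)}\bigr)
 \leq\Delta\sum_{i\in I}m_i.
\]
Adding the two estimates proves the lemma.
\end{proof}

\begin{lemma}\label{lem:free}
Every chain satisfies $J(\omega)\leq5\Delta(\var F+\norm{F_n})$.
\end{lemma}

\begin{proof}
Put $F_{n+1}=0$ and divide the indices into consecutive blocks, as follows.
Let $p$ be the first unused index. If $F_p=0$, it forms a block on its own,
and its contribution is nonpositive by \eqref{eq:edge}. Otherwise let the
block be the longest interval $[p,q]$ on which
$\norm{F_i-F_p}\leq\norm{F_p}/2$. Then
\[
 W:=\sum_{i=p}^q\norm{F_{i+1}-F_i}\geq\tfrac12\norm{F_p}.
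\]
It suffices to show that this block contributes at most $5\Delta W$.

Use orthonormal coordinates with first axis along $F_p$. On the block we can
write $F_i=T_iG_i$, where $T_i>0$, $G_i=(1,z_i)$ and $\norm{G_i}\leq2/\sqrt3$.
The identity $T_{i+1}(z_{i+1}-z_i)=\ip{F_{i+1}-F_i}{(-z_i,1)}$ gives
\[
 \min(T_i,T_{i+1})\norm{G_{i+1}-G_i}\leq\tfrac2{\sqrt3}\norm{F_{i+1}-F_i}
 \qquad\text{for }p\leq i<q.
\]
Write $\omega_i=\int_0^{T_i}(\omega_i/T_i)\,d\lambda$. For each $\lambda>0$,
every maximal interval of $\{i\in[p,q]\mid T_i>\lambda\}$, with weights
$\omega_i/T_i$, is a chain with collinear forces $G_i$. By
Lemma~\ref{lem:collinear} and \eqref{eq:edge}, its value is at most
$\Delta(2/\sqrt3+\var G)$, the variation being taken over that interval. The
integral in $\lambda$ of the number of these intervals is
$T_p+\sum_{p\leq i<q}(T_{i+1}-T_i)_+\leq3W$. The integral of the sum of their
variations is at most $2W/\sqrt3$, by the last display. Thus the block
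contributes at most $8\Delta W/\sqrt3\leq5\Delta W$.
\end{proof}

For a chain with both ends in $A$, the term $\norm{F_n}$ is too large. The
next lemma replaces it by a chord term with a controlled component in one
direction. For a real sequence $T_1,\ldots,T_n$, put
\[
 T_*=\tfrac12(T_1+T_n-\var T)=T_1-\sum_{i=1}^{n-1}(T_i-T_{i+1})_+.
\]
Passing to an interval of indices does not decrease $T_*$. In particular,
$T_i\geq T_*$ for all $i$.

\begin{lemma}\label{lem:anchored}
Consider a chain with nonzero forces. Let $e\in Y$ be a unit vector and
$T_i=\ip{F_i}{e}$. There is $b\geq0$ such that
\[
 b\ip{U(x_n)-U(x_0)}{e}\geq T_*
 \quad\text{and}\quad
 J(\omega)\leq b\,j(x_0,x_n)+61\Delta\var F.
\]
\end{lemma}

\begin{proof}
We first note that if $S$ is a real sequence, $0<\tau\leq S_*$, and
$c_i=\tau/S_i$, then
\begin{equation}\label{eq:reciprocal}
 \var(c_p,\ldots,c_q)\leq(1-c_p)+(1-c_q)\qquad\text{for }p\leq q.
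\end{equation}
Indeed, the sequence $S_i'=S_p-\sum_{p\leq l<i}(S_l-S_{l+1})_+$ satisfies
$\tau\leq S_i'\leq S_i$ and has the same downward steps as $S$. By convexity,
$(c_{i+1}-c_i)_+\leq\tau/S_{i+1}'-\tau/S_i'$. The upward steps of $c$
therefore add up to at most $1-c_p$, and consequently its downward steps add
up to at most $1-c_q$.

Put $V=\var F$ and $M=\max_i\norm{F_i}$. If $M\leq V$, set $c_i^0=0$.
Otherwise let $S_i$ be the component of $F_i$ in the direction of a longest
force. Then $S_1+S_n\geq2M-V$, so $S_*\geq M-V>0$, and we set
$c_i^0=(M-V)/S_i$. In both cases
\[
 c_i^0\in[0,1],\qquad1-c_i^0\leq V/M,\qquad\var c^0\leq2V/M.
\]
If $c_i^0T_i\geq T_*$ for all $i$, let $c=c^0$. If not, then $T_*>0$. In that
case let $p,q$ be the first and last indices with $c_i^0T_i<T_*$, and put
$c_i=T_*/T_i$ on $[p,q]$ and $c_i=c_i^0$ elsewhere. Note that
$c_p\geq c_p^0$ and $c_q\geq c_q^0$. By \eqref{eq:reciprocal}, the variation
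on $[p,q]$ is at most $2V/M$, and each of the two adjacent steps has size at
most $V/M$. In all cases, therefore,
\[
 c_i\in[0,1],\qquad c_iT_i\geq T_*,\qquad
 \var c\leq6V/M,\qquad1-c_n\leq V/M.
\]
Both sequences $(c_iF_i)$ and $((1-c_i)F_i)$ have variation at most $7V$, and
Lemma~\ref{lem:free} gives $J((1-c)\omega)\leq40\Delta V$.

If $c=0$, then $T_*\leq0$ and we take $b=0$. Otherwise every $c_i$ is
positive. The chain with weights $c_i\omega_i$ then splits into at most three
intervals on each of which the forces are collinear, because $c_iS_i$ or
$c_iT_i$ is constant there. By Lemma~\ref{lem:collinear}, replacing these
intervals by their chords costs at most $7\Delta V$ in total. Any two forces
are collinear, so at most two further applications of that lemma leave a
single edge. All forces produced lie in the convex hull of the $c_iF_i$,
whose diameter is at most $7V$. Each further application thus costs at most
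$7\Delta V$, and the final force has $e$-component at least $T_*$. Let $b$ be
the final weight. Then $J(c\omega)\leq b\,j(x_0,x_n)+21\Delta V$, and the
lemma follows.
\end{proof}

\subsection{Extraction of a chain}

The geometric point of the proof is that the tight edges at each vertex lie
in an open half-plane. A similar pointedness is central to the study of
expansive motions in the plane \cite{RoteSantosStreinu}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Replace each $x\in X$ by $(x,\sigma e_x)\in Z\oplus\ell_2(X)$, where
$\sigma>0$. The defect does not increase, and by compactness it suffices to
find a $61\Delta$-extension for every $\sigma$. We may thus assume that $X$ is
affinely independent and that $u$ has an extension which strictly decreases
all nonzero distances, namely a Kirszbraun extension for the original metric.
We may also assume that $A\neq X$.

\emph{Step 1: multipliers.}
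Let $\eps$ be the least number for which an $\eps$-extension $U$ exists, and
suppose that $\eps>0$. Put $w=v-U$. We apply the Kuhn--Tucker theorem
\cite[\S28]{Rockafellar} to the minimisation of $\eps$ under the convex
constraints $\norm{U(x)-U(y)}^2\leq\norm{x-y}^2$ for $x\neq y$, and
$\dist(w(x),K)\leq\eps$ for $x\notin A$. Slater's condition holds by the
preceding paragraph. We obtain symmetric multipliers $\omega_{xy}\geq0$, and
multipliers $\lambda_x\geq0$ of sum one, all vanishing on inactive
constraints, such that
\[
 \mu(x):=\sum_{y\neq x}\omega_{xy}(U(x)-U(y))=\lambda_x\nu_x
 \qquad\text{for }x\notin A.
\]
Here, if $\lambda_x>0$, then $\nu_x$ is the unit vector pointing to $w(x)$
from its nearest point in $K$. Hence
\begin{equation}\label{eq:normal}
 \ip{\mu(x)}{w(x)-z}\geq\eps\norm{\mu(x)}
 \qquad\text{for }x\notin A,\ z\in K.
\end{equation}
Call $x,y$ neighbours if $\omega_{xy}>0$. Such pairs exist, $U$ preserves
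their distances, and none of them is contained in $A$.

\emph{Step 2: splitting the vertices.}
The point $U(x)$ is not a convex combination of the values of $U$ at the
neighbours of $x$. Otherwise \eqref{eq:variance} would force $x$ to be the
same combination of its neighbours, contrary to affine independence. If
$x\notin A$ has a neighbour, it follows that $\mu(x)\neq0$ and that the set of
nonnegative vectors $\alpha$, indexed by the neighbours of $x$, with
$\sum_y\alpha_y(U(x)-U(y))=\mu(x)$ is a bounded polytope. Since $\dim Y=2$,
its vertices have at most two nonzero entries. We can therefore write
\[
 \omega_{xy}=\sum_{\alpha\in\mathcal S_x}\alpha_y,
\]
where $\mathcal S_x$ is a finite family of nonnegative vectors with one or two
nonzero entries, and each $\sum_y\alpha_y(U(x)-U(y))$ is a positive multiple
of $\mu(x)$.

\emph{Step 3: a chain with controlled ends.}
For a chain, put $F_0=F_{n+1}=0$ and $\mu_i=F_i-F_{i+1}$ for $0\leq i\leq n$.
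Call $i$ \emph{loaded} if $x_i\notin A$ and $\mu_i$ is a positive multiple of
$\mu(x_i)$. Let $V$ be the sum of $\norm{\mu_i}$ over the loaded indices. Fix
$\theta>0$. We claim that there is a chain with positive weights and $V>0$
such that
\begin{itemize}
\item consecutive points are neighbours, and all $0<i<n$ are loaded;
\item each $i\in\{0,n\}$ is loaded, or has $x_i\in A$, or has
$\norm{\mu_i}\leq\theta V$.
\end{itemize}

Start with neighbours $x_0,x_1$ and the weight $\omega_1=\omega_{x_0x_1}$, and
continue at random. Having reached $x_k$, stop if $x_k\in A$. Otherwise choose
$\alpha\in\mathcal S_{x_k}$ with probability
$\alpha_{x_{k-1}}/\omega_{x_kx_{k-1}}$. If $\alpha$ has only one nonzero
entry, stop. If it has two, let $x_{k+1}$ be the point of its support other
than $x_{k-1}$, and put
$\omega_{k+1}=\omega_k\alpha_{x_{k+1}}/\alpha_{x_{k-1}}$. In both cases the
index $k$ is loaded. By induction,
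\[
 \mathbb E\bigl[\omega_k\mathbf 1_{\{(x_{k-1},x_k)=(x,y)\}}\bigr]
 \leq\omega_{xy}.
\]
Indeed, a vector $\alpha\in\mathcal S_y$ with support $\{x,z\}$ contributes at
most $\omega_{xy}(\alpha_x/\omega_{xy})(\alpha_z/\alpha_x)=\alpha_z$ to the
expectation for the pair $(y,z)$ at the next step.

If some realisation stops, keep it. Otherwise Fatou's lemma gives an infinite
realisation with $\liminf_k\omega_k<\infty$. Whether $\sum_k\omega_k$
converges or diverges, we then have
$\liminf_k\omega_k/\sum_{i<k}\omega_i=0$. Only finitely many vectors $\alpha$
occur, so $\norm{F_k}$ and $\norm{F_k-F_{k+1}}$ are comparable to $\omega_k$,
uniformly in $k$. We can thus cut the realisation at some $k\geq2$ with
$\norm{F_k}\leq\theta\sum_{0<i<k}\norm{F_i-F_{i+1}}$. Do the same from the
initial edge in the opposite direction, and join the two pieces along that
edge. At least one end of the initial edge is outside $A$ and is loaded, so
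$V>0$. This proves the claim.

\emph{Step 4: the estimate.}
Since $U$ preserves the length of each edge of the chain,
\[
 J(\omega)=\sum_{i=1}^n\ip{F_i}{w(x_i)-w(x_{i-1})}
 =\sum_{i=0}^n\ip{\mu_i}{w(x_i)-z}\qquad\text{for every }z\in Y.
\]
Suppose first that some end is outside $A$. Reversing the chain if necessary,
assume that $x_n\notin A$. Choose $z\in K$, with $z=w(x_0)$ if $x_0\in A$. By
\eqref{eq:normal} and Lemma~\ref{lem:free},
\begin{equation}\label{eq:one-end}
 \eps V-2\theta(\eps+\diam K)V\leq J(\omega)\leq5(1+\theta)\Delta V.
\end{equation}

Suppose next that $x_0,x_n\in A$, so that $V=\var F$. Write
$w(x_0)=z+\kappa e$ and $w(x_n)=z-\kappa e$, with $\kappa\geq0$ and
$\norm e=1$, and put $T_i=\ip{F_i}{e}$. Both points $z\pm\kappa e$ lie in $K$,
so \eqref{eq:normal} gives
$\ip{\mu_i}{w(x_i)-z}\geq\eps\norm{\mu_i}+\kappa|\ip{\mu_i}{e}|$ for $0<i<n$.
Consequently,
\[
 J(\omega)\geq\eps V+\kappa(\var T-T_1-T_n)=\eps V-2\kappa T_*.
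\]
On the other hand, take $b$ from Lemma~\ref{lem:anchored}. As $U$ is
$1$-Lipschitz,
\[
 b\,j(x_0,x_n)\leq b\ip{U(x_n)-U(x_0)}{w(x_n)-w(x_0)}\leq-2\kappa T_*.
\]
Thus $J(\omega)\leq61\Delta V-2\kappa T_*$, and $\eps\leq61\Delta$.

If the second case occurs for no $\theta>0$, then \eqref{eq:one-end} gives
$\eps\leq5\Delta$ in the limit $\theta\to0$.
\end{proof}

The constant in Theorem~\ref{thm:main}(ii) cannot be one.

\begin{example}\label{ex:three}
Let $X$ consist of $a_0=(0,0)$, $a_1=(1,0)$ and $a_2=(2,1)$. Let $\varphi$
take the values $(0,0)$, $(1,0)$ and $(\frac12,1)$ at these points, and put
$v_\delta(x)=x+\delta\varphi(x)\in\R^2$ for $\delta>0$. Up to a factor in
$[-1,1]$, each pair $(h,h')=(x_0-\bar x,\varphi(x_0)-\bar\varphi)$ is one of
\begin{gather*}
 \bigl((1+t,t),(1-\tfrac t2,t)\bigr),\qquad
 \bigl((2-t,1),(\tfrac12-t,1)\bigr),\\
 \bigl((1-2t,-t),(1-\tfrac t2,-t)\bigr),
\end{gather*}
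where $0\leq t\leq1$. In the first two families, $\ip{h}{h'}$ is at most the
first coordinate of $h$. In the third, $\norm{h'}\leq1$ for $t\leq\frac12$,
and $\ip{h}{h'}\leq t^2$ for $t\geq\frac12$. So $\ip{h}{h'}\leq\norm h$
throughout, and $\Delta(v_\delta)\leq\delta+O(\delta^2)$.

Suppose that $\Lambda(v_\delta)\leq\delta+o(\delta)$ along a sequence
$\delta\to0$. Take $A=\{a_0\}$ and $\rho=0$, write the extensions as
$x+\delta\psi_\delta(x)$, and let $\psi$ be a limit point of $\psi_\delta$.
Then $\psi(a_0)=0$, $\norm{\psi-\varphi}\leq1$, and
$\ip{\psi(x)-\psi(y)}{x-y}\leq0$ on $X$. This forces $\psi(a_1)=0$ and
$\ip{\psi(a_2)}{(1,1)}\leq0$. Hence
$\norm{\psi(a_2)-\varphi(a_2)}\geq3/(2\sqrt2)>1$, a contradiction. Thus
$\Lambda(v_\delta)>\Delta(v_\delta)$ for small $\delta$.
\end{example}

\section{Sharpness}\label{sec:sharp}

We use two subsets of the unit sphere, each with its uniform probability
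measure and a real orthonormal basis of $L^2$. To each basis function $\psi$
we attach a \emph{frequency} $\xi_\psi$. The first set is the unit circle,
where $\sqrt2\cos k\vartheta$ and $\sqrt2\sin k\vartheta$ have frequency $k^2$
and the constant has frequency zero. The second is the cube
$\{\pm n^{-1/2}\}^n$, where a Walsh function of degree $k$ has frequency $k$.
We denote the coefficients of a map $f$ by $f_\psi$.

\begin{lemma}\label{lem:spectral}
Let $X$ be one of these sets, and let $v(x)=(x,f(x))$ be a continuous map into
an orthogonal sum. If $\Lambda(v)\leq\eps$ and $\eps>0$, then
\[
 \sum_\psi\frac{\xi_\psi}{1+\eps\xi_\psi}\norm{f_\psi}^2\leq2\eps.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\Lambda(v)<\eps$. Taking $\rho=0$
and a singleton $A$ gives a $1$-Lipschitz map $U$ with $\norm{U-v}\leq\eps$.
Parseval's identity gives $\sum_\psi\xi_\psi\norm{U_\psi}^2\leq1$. On the
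circle, apply it to the derivative of $U$. On the cube, apply it to the $n$
coordinate differences of $U$, each of which has norm at most $2/\sqrt n$, and
add the results. Now sum the inequality
\[
 \frac{\xi}{1+\eps\xi}\norm{y}^2\leq\xi\norm{y'}^2+\frac1\eps\norm{y-y'}^2
\]
with $\xi=\xi_\psi$, $y=v_\psi$ and $y'=U_\psi$. The right-hand sides add up
to at most $1+\eps$. The component $x$ of $v$ has $L^2$ norm one and frequency
one, so it contributes $1/(1+\eps)\geq1-\eps$ on the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
A map that increases the distance between two points by one shows that
$\Lambda_m(R)\geq1$. The upper bounds valid for all $R\geq2$ follow from
Theorem~\ref{thm:main}, whose bound (iii) increases with $\Delta$ and $D$.
Proposition~\ref{prop:infinite} with $N=\lceil\log_2(R/\log R)\rceil$ gives
$\Lambda_\infty(R)^2\leq N^2/4+O(N)$, and so
$\Lambda_\infty(R)\leq N/2+O(1)$.

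For the remaining lower bounds put $\delta=2/R$. We shall construct maps $f$
such that, for every $x_0\in X$ and every convex combination,
\begin{equation}\label{eq:target}
 \norm{f(x_0)-\bar f}^2\leq2\delta a,\qquad a=\norm{x_0-\bar x}\in[0,2].
\end{equation}
We may assume that $a>0$, since $X$ lies on a sphere. Inequality
\eqref{eq:target} implies that $v(x)=(x,f(x))$ has defect at most $\delta$ in
any target containing its image. Rescaling domain and target by $1/\delta$
shows that Lemma~\ref{lem:spectral} applies with $\eps=\delta\Lambda_m(R)$,
where $m$ is the dimension of the target.

\emph{The circle.}
Identify $X$ with the unit circle in $\mathbb C$, and take the Weierstrass
function
\[
 f(z)=\frac{\sqrt\delta}{4}\sum_{j\geq1}2^{-j}\operatorname{Re}z^{2^j},
\]
the classical example of a function in the Zygmund class that is not Lipschitz
\cite{Zygmund}. For $|z|=1$ we have $|z^k-1-k(z-1)|\leq\binom k2|z-1|^2$.
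Also $\sum_it_i|x_i-x_0|^2=2\ip{x_0}{x_0-\bar x}\leq2a$. Taking $z=x_i/x_0$
and averaging gives $|x_0^k-\sum_it_ix_i^k|\leq k^2a$. Splitting the series at
$2^j=\sqrt{2/a}$, we obtain
\[
 |f(x_0)-\bar f|\leq\frac{\sqrt\delta}4\sum_{j\geq1}\min(2^{1-j},2^ja)
 \leq\sqrt{2\delta a},
\]
which is \eqref{eq:target}. The map $v$ takes values in $\R^3$. For every
$m\geq3$, Lemma~\ref{lem:spectral} yields
\[
 2\eps\geq\frac\delta{32}\sum_{j\geq1}\frac1{1+4^j\eps}
 \geq\frac\delta{64}\Bigl(\log_4\frac1\eps-1\Bigr).
\]
That is, $128\Lambda_m(R)\geq\log_4\bigl(R/(2\Lambda_m(R))\bigr)-1$. Since
$\Lambda_m(R)\geq1$, this implies $131\Lambda_m(R)\geq\log_4R$.

\emph{The cube.}
Let $X=\{\pm n^{-1/2}\}^n$ and $d(x,y)=1-\ip xy$. The function $d$ is a
multiple of the Hamming metric. For $s>0$ put $p_s=(1-e^{-2s/n})/2$ and
\[
 \varphi_s(x)=\bigotimes_{l=1}^n\bigl(\sqrt{1-p_s},\sqrt{np_s}\,x(l)\bigr).
\]
Then $\ip{\varphi_s(x)}{\varphi_s(y)}=e^{-sd(x,y)}$. The squared norms of the
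coefficients of $\varphi_s$, grouped by frequency, form the binomial
distribution with parameters $n,p_s$. As $n\to\infty$, its first two moments
tend to $s$ and $s^2+s$.

Fix $x_0$ and a convex combination. Write $d_{il}=d(x_i,x_l)$ and
\[
 g_{il}=d_{0i}+d_{0l}-d_{il}=\ip{x_0-x_i}{x_0-x_l}\geq0.
\]
Then $\sum_it_id_{0i}\leq a$ and $\sum_{i,l}t_it_lg_{il}=a^2$. Expanding the
square and applying Jensen's inequality gives
\begin{equation}\label{eq:kernel}
\begin{aligned}
 \norm{\varphi_s(x_0)-\bar\varphi_s}^2
 &=\Bigl(1-\sum_it_ie^{-sd_{0i}}\Bigr)^2
   +\sum_{i,l}t_it_le^{-sd_{il}}(1-e^{-sg_{il}})\\
 &\leq(1-e^{-sa})^2+\min(1,sa^2).
\end{aligned}
\end{equation}
Put $\theta_j=(1-2^{12-j/2})_+$ for $j\in\mathbb Z$, and define
\[
 f=\bigoplus_{j\geq25}\sqrt{\delta\theta_j2^{-j}}\;\varphi_{2^j}.
\]
The identity
\[
 \frac{(1-e^{-sa})^2}{2s}=\frac{1-e^{-sa}}{s}-\frac{1-e^{-2sa}}{2s}
\]
shows that $\sum_{j\in\mathbb Z}2^{-j}(1-e^{-2^ja})^2=2a$. The index $j$ with
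$1\leq2^ja<2$ satisfies $2^{-j}>a/2$ and $1-\theta_j\geq\sqrt{a/2}$. Hence
\[
 \sum_j\theta_j2^{-j}(1-e^{-2^ja})^2
 \leq2a-(1-e^{-1})^2(a/2)^{3/2}\leq2a-\tfrac18a^{3/2}.
\]
On the other hand, since $\min(1,y)\leq y^{3/4}$ for $y\geq0$,
\[
 \sum_{j\geq25}2^{-j}\min(1,2^ja^2)
 \leq a^{3/2}\sum_{j\geq25}2^{-j/4}\leq\tfrac18a^{3/2}.
\]
Together with \eqref{eq:kernel}, these estimates prove \eqref{eq:target}.

Apply Lemma~\ref{lem:spectral} with $\eps=\delta\Lambda_\infty(R)$, which does
not depend on $n$. Keep only the components with $2^j\leq1/\eps$, use
$\xi/(1+\eps\xi)\geq\xi-\eps\xi^2$, and let $n\to\infty$. This gives
\[
 2\eps\geq\delta\sum_{1\leq2^j\leq1/\eps}\theta_j\bigl(1-\eps(2^j+1)\bigr)
 \geq\delta\Bigl(\log_2\frac1\eps-C\Bigr)
\]
with an absolute constant $C$, because $\sum_{j\geq0}(1-\theta_j)<\infty$.
Therefore
\[
 2\Lambda_\infty(R)\geq\log_2\frac{R}{2\Lambda_\infty(R)}-C.
\]
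Substituting $\Lambda_\infty(R)=O(\log R)$ on the right completes the proof.
\end{proof}

\end{document}
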